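# Log-Poisson aging of dense polydisperse spheres: a derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Record Dynamics (RD) postulates that the irreversible rearrangements of an aging glass form a Poisson process in the logarithm of time. We prove this for an interacting three-dimensional particle system in the limit of high density. The particles have the repulsion and polydispersity simulated by Sibani and Svaneborg, with a finite interaction range and displacements restricted to an arbitrary finite set. We treat Metropolis dynamics up to exponentially large ages, and cooperative activated dynamics on every exponential time scale. At all but a vanishing fraction of logarithmic ages, the quakes in disjoint domains are asymptotically independent log-Poisson processes, given their recently measured rates. The result is uniform in the system size. Neither independent domains nor a distribution of barriers is assumed.

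## I. Introduction

Dense colloidal suspensions age through rare cage breakings, which interrupt long periods of reversible rattling. Record Dynamics [2,3] keeps only the decisive events, called quakes. It takes their number between times $t_{\rm w}$ and $t$ to be Poisson distributed, with a mean proportional to $\ln(t/t_{\rm w})$.

The support for this law is empirical. It comes from two-dimensional colloids [4,5], from simulations of mesoscopic models [6], and from the molecular dynamics study of Sibani and Svaneborg [1]. These authors divided a three-dimensional system into domains and found uncorrelated, exponentially distributed log-waiting times within each. The domain size was adjusted to obtain log-time homogeneity, and the independence of domains was postulated. The full event statistics matter because, as Li et al. [7] stress, non-Poissonian clocks also give a $1/t$ rate and logarithmic diffusion.

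Existing derivations start from independence. The law holds for records in white noise [2,3], and it follows directly from the classical picture of independent relaxing units with broadly distributed barriers [8,9]. In a dense system, however, each rearrangement creates and destroys barriers nearby and may start an avalanche of any size [10]. The barriers present at a given age have been selected by the entire history, so neither their independence nor their smooth distribution is evident.

To our knowledge, the law has not been derived from the dynamics of an interacting system of spheres. The theorem of Sec. V does so for a discretized version of the system of Ref. [1]. We first bound the number of cage breakings and describe the waiting times produced by rattling. We then cut the system into boxes and condition on all events at their surfaces, which makes the boxes exactly independent. The key observation is that each surface event can fix at most two barriers inside a box. Most barriers therefore remain smoothly distributed, and the Poisson law follows.

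## II. Model details and notation

The $N=L^3$ spheres are labeled by the points $z$ of a periodic cubic lattice of unit spacing. Sphere $z$ sits at $x_z=z+s_z$, where $s_z$ belongs to a fixed finite set $S\subset\mathbb R^3$. This set can be a fine grid filling a ball many diameters wide, so no crystalline order is implied. Coinciding centers are excluded. As in Ref. [1], the diameters $\sigma_z$ are uniform on $[0.8,1.2]$ in units of their mean. We take them to be independent. The energy is

$$H=\sum_{\{y,z\}:\ 0<|y-z|\le r_0}\left(\frac{\sigma_y+\sigma_z}{2\|x_y-x_z\|}\right)^{36}.\tag{1}$$

Distances between labels use the maximum norm. The range $r_0$ is fixed. It exceeds the extent of $S$ and is large enough that the interaction partners of a sphere are never coplanar.

At the temperature of Ref. [1], the Boltzmann weight is $e^{-\beta H}$, where $\beta$ is the 36th power of the ratio of mean diameter to spacing. Thus $\beta\propto\phi^{12}$ at volume fraction $\phi$, and the dense limit is $\beta\to\infty$.

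A *step* changes one $s_z$ to an adjacent element of $S$, for any fixed symmetric adjacency. Write $\delta H$ for an energy change and fix a threshold $\Delta>0$. We consider two dynamics.

**M (Metropolis).** Each step occurs at rate $\min(1,e^{-\beta\delta H})$.

**A (activated).** Fix any radius $r_1$. For each $z$, every rearrangement of the spheres within $r_1$ of $z$ that has $\delta H<-\Delta$ occurs at rate $e^{-\beta b}$. The barrier $b$ is the highest energy reached above the starting one, minimized over the sequences of steps of these spheres that realize the rearrangement.

In both cases a move is attached to a label $z$. It changes, and its rate depends on, only spheres within a fixed distance $r$ of $z$. For a set $U$ of labels, $U^+$ denotes the labels within $r$ of $U$.

A move is a *rattling* if $|\delta H|\le\Delta$, and a cage breaking, or *break*, otherwise. A break at $z$ at time $t\ge1$ is a **quake** if no break occurred within distance $\ln\beta$ of $z$ during $[t/\beta,t)$. This discards aftershocks, as is also done in data analysis [11]. The *avalanche* of the quake is the ordered list of breaks within that distance during $[t,\beta t]$, recorded as moves relative to $z$.

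We follow the system up to $t_*=e^{\beta\Gamma}$. For A, the constants $\Gamma,\Delta>0$ are arbitrary. For M we require $0<\Gamma<\Delta\le\Delta_0$, where $\Delta_0>0$ depends only on the model and is fixed in Sec. III.

### System preparation

The initial displacements may have any translation-invariant distribution independent of the diameters. Ref. [1] likewise assigns diameters after preparing the positions. No decay of initial correlations is required.

Throughout, $N\ge\beta$ and $\beta$ is large. Constants $C$ and terms $o(1)$ are uniform in $N$ and in the initial distribution.

## III. Systemic properties

The first bound adapts the energy argument of Nanda, Newman and Stein [12] to positive temperature.

**Lemma 1.** *The mean number of breaks at a given label up to $t_*$ is at most $C$.*

*Proof.* We have $0\le H\le CN$, which settles case A by translation invariance.

For M, fix the diameters. The entropy relative to the Gibbs distribution is nonnegative and initially at most $C\beta N$. It decreases at rate $\sum(j-j')\ln(j/j')$. The sum runs over pairs of configurations joined by a step, and $j,j'$ are the downhill and uphill probability fluxes. Every term is nonnegative, and for $k>0$,

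$$(j-j')\ln(j/j')\ge k\,(j-e^kj').$$

This is immediate if $j\ge e^kj'$, and otherwise the right side is negative.

Keep only the breaks, set $k=\beta(\Delta-\Gamma)$, and integrate over time. The mean numbers of downhill and uphill breaks satisfy $n_\downarrow\le e^kn_\uparrow+C\beta N/k$. Moreover, $n_\uparrow\le CNt_*e^{-\beta\Delta}=CNe^{-k}$. ∎

We next localize the rattling. In case M, round the diameters to a fixed grid, so fine that no step's $\delta H$ changes by more than $\Delta$. Call $z$ *loose* if some step of sphere $z$, in some configuration, has $|\delta H|\le2\Delta$ for the rounded diameters. Only loose spheres can rattle. In case A no sphere is loose.

Join each loose label to all labels within $r$ of it. The connected components, including single labels, are *clusters*. Let $c(z)$ be the cluster of $z$.

**Lemma 2.** *For every $\lambda>0$ there is $\Delta_0>0$ such that $\mathbb E\,e^{\lambda|c(z)|}\le C$ whenever $\Delta\le\Delta_0$.*

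*Proof.* A step of sphere $z$ has $\delta H=\sum_ya_y(\sigma_y+\sigma_z)^{36}$. The coefficient $a_y$ vanishes only if partner $y$ lies in the plane bisecting the step, so not all coefficients vanish. Hence $\delta H$ is one of finitely many nonzero polynomials, and the probability $p$ of being loose tends to zero with $\Delta$.

A cluster of size $n>1$ containing $z$ is one of at most $C^n$ sets. It contains at least $n/C$ loose labels more than $2r$ apart, and such labels are loose independently. Thus $\mathbb P(|c(z)|=n)\le(2C)^np^{n/C}$, with $C$ depending only on $r$. ∎

Rattling in one cluster changes no sphere in $c^+$ for any other cluster $c$. Clusters therefore evolve independently between breaks. Define the *chain* of $c$ as follows. Its states are the configurations of $c^+$ and its transitions are the rattlings in $c$. Each break in $c$ leads to an absorbing state that records the configuration and the move.

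**Lemma 3.** *The number $Q_z$ of quakes at $z$ up to $t_*$ satisfies $\mathbb E\,Q_z^2\le C$.*

*Proof.* Fix the diameters and put $c=c(z)$. Let $\mathcal N\le e^{C|c|}$ be the number of configurations of $c^+$.

Suppose first that $\operatorname{diam}c+2r\le\ln\beta$. A quake during $[2^j,2^{j+1})$ requires the chain to run undisturbed from time $2^{j-1}$ and be absorbed after a delay in $[2^{j-1},2^{j+1})$. Let $a_j$ be the probability of such a delay, summed over starting states. It bounds the probability of the quake given the history up to $2^{j-1}$, and $\sum_ja_j\le2\mathcal N$. Two quakes at $z$ have indices $j$ differing by at least two. Hence $\mathbb E[Q_z^2\mid\sigma]\le2\mathcal N+4\mathcal N^2$.

For a larger cluster, simply use $Q_z\le C\beta\le Ce^{r|c|+2r}$.

In both cases the conditional second moment is at most $Ce^{\lambda|c|}$, with $\lambda\ge1$ depending only on $S$ and $r$. This $\lambda$ fixes $\Delta_0$ through Lemma 2. In case A, $|c|=1$. ∎

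By the Cauchy–Schwarz inequality, any event $E$, even one depending on the trajectory, satisfies

$$\mathbb E[Q_z\mathbf 1_E]\le C\sqrt{\mathbb P(E)}.\tag{2}$$

## IV. Waiting time statistics

Expansions of finite Markov chains over separated time scales are classical [13]. We need a version that is uniform in the diameters.

**Lemma 4.** *Each cluster shape has two finite families of polynomials in the diameters of $c^+$. The first are the levels $B$, which are zero or homogeneous of degree 36. The second are nonzero test polynomials. Let $V$ be a closed cube of diameters on which no test polynomial vanishes, and put $X_B=te^{-\beta B(\sigma)}$. Then each transition probability $P_t$ of the chain satisfies*

$$P_t=P_0+\sum_B\Phi_B(X_B)+o(1),\qquad t\,\partial_tP_t=\sum_B\Psi_B(X_B)+o(1),\tag{3}$$

$$|t\,\partial_tP_t|\le C_V\sum_BX_B\,e^{-X_B/C_V},\tag{4}$$

*uniformly in $t>0$ and $\sigma\in V$. The functions $\Phi_B,\Psi_B$ are continuous on $[0,\infty]$ and independent of $\beta$ and of $\sigma\in V$.*

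*Proof.* Include among the tests all nonzero local energy differences and their shifts by $\pm\Delta$. On $V$, the rattlings are then a fixed set of moves, and each rate is zero or $e^{-\beta b(\sigma)}$ for a fixed polynomial $b$. Only finitely many such assignments exist, so it suffices to treat one.

Let $G$ be the generator. The matrix-forest theorem [14] states that

$$\det(p-G)=\sum_Fp^{k_F}e^{-\beta A_F}.$$

Here $F$ runs over spanning forests of transitions directed towards their roots, $k_F$ is the number of roots, and $A_F$ is the sum of $b$ over $F$. It also states that the $(x,y)$ entry of $p(p-G)^{-1}$ is the same sum, restricted to forests in which $x$ has root $y$, divided by the determinant.

Take as levels the polynomials $(A_F-A_{F'})/(k_{F'}-k_F)$ with $k_F\ne k_{F'}$. Add as tests the nonzero differences of levels and, for each level $B$, the nonzero differences of the polynomials $A_F+k_FB$.

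Set $p=qe^{-\beta B}$. The forests minimizing $A_F+k_FB$ are the same throughout $V$. After division by a common factor, both forest sums therefore converge to polynomials in $q$ that do not depend on $\sigma$. The convergence is uniform for $\sigma\in V$ and bounded $q$.

The levels include all slopes, up to sign, of the lower convex hull of the points $(k_F,A_F)$. The limiting determinants thus have $\max k_F-\min k_F$ nonzero roots in total, which is the number of nonzero eigenvalues of $G$. By Rouché's theorem, each such eigenvalue equals $e^{-\beta B}(q_0+o(1))$ for one of these roots $q_0$. The eigenvalues are nonpositive reals because rattling is reversible, so $q_0<0$.

Enclose the nonzero roots belonging to $B$ by a fixed contour in $\operatorname{Re}q<0$. The eigenvalue zero contributes only a constant to the bounded function $P_t$. Hence

$$P_t=P_0+\sum_B\frac1{2\pi i}\oint(e^{qX_B}-1)\,R_B(q)\,\frac{dq}{q},$$

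where $R_B$ is the relevant entry of $p(p-G)^{-1}$. Since $R_B$ converges uniformly on its contour, this formula and its time derivative give (3) and (4). ∎

## V. Quake statistics and the log-Poisson law

Fix $v>0$. A *domain* is any set of at most $v\beta$ labels. A *channel* consists of a domain and a set of possible avalanches. It collects the quakes in that domain whose avalanche belongs to the set. Allowing all avalanches gives the domain statistics of the kind measured in Ref. [1].

Take a fixed number of disjoint channels $i$, and finitely many fixed disjoint intervals $I_j\subset[0,u_0]$. At logarithmic age $u=\ln t_{\rm w}$, let $n_{ij}(u)$ count the quakes of channel $i$ with $\ln t\in u+I_j$. Define the *measured rate*

$$\rho_i(u)=\beta^{-1/2}\,\#\{\text{quakes of channel }i\text{ with }u-\sqrt\beta\le\ln t<u\}.$$

**Theorem.** *For either dynamics, all integers $k_{ij}\ge0$, and every bounded Lipschitz function $f$,*

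$$\lim_{\beta\to\infty}\frac1{\beta\Gamma}\int_0^{\beta\Gamma}\left|\,\mathbb E\left[f(\rho)\left(\mathbf 1\{n_{ij}=k_{ij}\ \forall i,j\}-\prod_{i,j}e^{-\rho_i|I_j|}\frac{(\rho_i|I_j|)^{k_{ij}}}{k_{ij}!}\right)\right]\right|du=0.\tag{5}$$

*The convergence is uniform in $N\ge\beta$, in the initial distribution, and in the channels.*

In words, at typical ages and given the measured rates, the channels are independent Poisson processes with means $\rho_i\ln(t/t_{\rm w})$. Their log-waiting times are therefore independent and exponential.

For the proof, fix a small $\delta>0$. We choose constants $\ell,\eta,\epsilon,J,M,\kappa$ in that order and then let $\beta\to\infty$. Constants $C_\delta$ may depend on these choices, whereas constants $C$ do not.

### Independent rooms

Cut the lattice into boxes with sides between $\ell$ and $2\ell$, and shift the partition by an independent uniform vector. Assign each cluster at random to one of the boxes it meets. The clusters assigned to a box form a *room* $U$. This construction is translation invariant.

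A sphere is *shared* if it belongs to $U^+$ for two different rooms. Shared spheres are not loose, so every move that changes one is a break. We call these *boundary moves*.

Let $\mathcal G_0$ be the information consisting of:

- the initial displacements and the rooms;
- the shared diameters;
- an interval of length $\epsilon$ containing each diameter, taken from a partition that refines the rounding of Sec. III;
- the times and identities of all boundary moves up to $t_*$.

The identity of a move is its label, together with the old and new displacements of the spheres it changes.

The rooms are independent given $\mathcal G_0$. Indeed, the density of a trajectory is a product over labels. The factor for $z$ is the product of the rates of the moves performed at $z$, times $\exp(-\int\text{total rate at }z)$. For $z\in U$ it involves only spheres of $U^+$. The shared ones have prescribed diameters and trajectories, and the others enter the factors of no other room. This is a finite-volume instance of the Markov field property on path space [15].

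The *events* of a room are of two kinds. Its own breaks are *internal*. Moves of other rooms that change a sphere of $U^+$ are *external*, and the final time $t_*$ also counts as external. Each event ends a *gap* $g$ of the same kind, measured from the preceding event or from time zero. The boundary moves among the events, together with $t_*$, divide $[0,t_*]$ into $n$ *spans*. Their lengths $D$ are fixed by $\mathcal G_0$.

Put $R=\ell^{1/5}$. Call a room *tame* if every cluster within distance $\ell$ of its box has diameter at most $R$. By Lemma 2 this fails with probability at most $C\ell^3e^{-R/r}$. The shared spheres and boundary moves of a tame room lie within $R+2r+1$ of the surface of its box. Lemma 1 gives

$$\mathbb E[n\,\mathbf 1_{\rm tame}]\le CR\ell^2.\tag{6}$$

Choose $\ell$ so that the failure probability and $R^4/\ell$ are both below $\delta$.

Tame rooms have finitely many shapes and cluster decompositions. The levels of a room are those of its clusters, with identical polynomials identified. Let $V$ be the product of the $\epsilon$-intervals of the diameters in $U^+$. Call a tame room *generic* if, throughout $V$:

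- no test polynomial vanishes;
- distinct levels differ by more than $4\eta$;
- each level varies by less than $\eta/4$;
- each partial derivative of a level is either identically zero or exceeds $\eta$ in modulus.

Nonzero polynomials vanish only on null sets. We can therefore choose $\eta$, and then $\epsilon$, so that genericity fails with probability at most $\delta$. There are finitely many cubes $V$, so Lemma 4 applies uniformly to all generic rooms.

### What the boundary leaves undetermined

Consider a generic room. Record each event and the configuration of $U^+$ just before it.

The *weight* $w$ of an external gap is the product of the transition probabilities $P_g$ of the cluster chains. For an internal gap, replace the factor of the breaking cluster by $g\,\partial_gP_g$ for the absorbing state reached. Given $\mathcal G_0$, the joint density of the unshared diameters, the recorded data and the remaining event times is proportional to

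$$\prod_{\rm external}w\prod_{\rm internal}\frac wg.$$

In each span, select one gap at random with probability $g/D$ and call it the *buffer*. The other gaps serve as coordinates, and the buffer fills the rest of the span.

An internal gap that is not a buffer is called *scaled*. Assign to it the level $B$ of the breaking cluster closest to $\beta^{-1}\ln g$, and replace the coordinate $g$ by

$$\xi=g\,e^{-\beta B(\sigma)}.$$

Since $dg/g=d\xi/\xi$, the density in the new coordinates is proportional to

$$\prod_{\rm all\ gaps}w\ \prod_{\rm scaled}\frac1\xi\ \prod_{\rm external\ buffers}g.\tag{7}$$

The *reference times* are the span lengths and the external gaps that are not buffers. There are at most $2n$ of them. A level is *locked* if its value at the center of $V$ is within $\eta$ of $\beta^{-1}\ln\tau$ for some reference time $\tau$. By genericity, at most $2n$ levels are locked. A diameter is *pinned* if it is shared or enters a locked level, and *free* otherwise.

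Let $\mathcal G$ add to $\mathcal G_0$ all the discrete data and coordinates of each generic room, except the exact values of its free diameters. For other rooms, let it add everything. This information is added room by room, so the rooms remain independent given $\mathcal G$.

Call a generic room *regular* if it has at most $J$ events, all its $\xi$ lie in $[1/M,M]$, and the following holds as the free diameters range over their full intervals: every buffer stays above $\kappa D/2$, and the density (7) varies by a factor of at most $1+\delta$. Regularity is determined by $\mathcal G$.

**Lemma 5.** *For suitable $J,M,\kappa$ and large $\beta$, a room is regular with probability at least $1-C\delta$.*

*Proof.* By Lemma 1, choose $J$ so that a tame room has at most $J$ events, except with probability $\delta$. By (4), choose $M$ so that, with a further exception of probability $\delta$, every internal gap is within a factor $M$ of $e^{\beta B}$ for a level of its cluster.

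Next choose $\kappa$ so that, except with probability $\delta$, all weights exceed $\kappa$ and all buffers exceed $\kappa D$. Three estimates allow this.

- Given the diameters and the configuration at one event, the room and its exterior evolve independently until the next. An external gap thus has $w<\kappa$ with probability at most $\kappa$ times the number of configurations of $U^+$.
- For an internal gap, $w$ bounds the joint density of $\ln g$ and the outcome. There are finitely many outcomes, and $\ln g$ has been confined to finitely many intervals of length $2\ln M$.
- A given buffer is shorter than $\kappa D$ with probability at most $J\kappa$.

Start from a point with these properties and vary the free diameters, keeping the other coordinates fixed. A scaled gap with a locked level does not change. If its level is unlocked, then $g\le D$ forces the central value of that level to lie more than $\eta$ below $\beta^{-1}\ln D$. Such a gap stays below $e^{-\beta\eta/2}D$. Each buffer therefore changes by a factor $1+o(1)$.

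Now examine the arguments $X_B=ge^{-\beta B}$ in (3). For a scaled gap, the argument of its own level is the constant $\xi$. The others remain exponentially large or remain exponentially small.

Any other gap changes by a factor $1+o(1)$ and stays within a bounded factor of a reference time. Its $X_B$ changes by a factor $1+o(1)$ if $B$ is locked. Otherwise $X_B$ remains exponentially large or remains exponentially small.

By Lemma 4, every weight changes by $o(1)$. Since the weights exceed $\kappa$, the density (7) changes by a factor $1+o(1)$, uniformly. The assigned levels and the locked levels do not change, so all these points give the same $\mathcal G$-data. ∎

### Identifying the quakes

In a regular room, take a scaled gap $g$ whose level $B$ depends on a free diameter. This level is unlocked. As the free diameters vary, any other gap $g'$ therefore stays in one of three ranges:

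$$g'/g\le e^{-\beta\eta/2},\qquad M^{-2}\le g'/g\le M^2,\qquad g'/g\ge e^{\beta\eta/2}.\tag{8}$$

The middle range occurs exactly for scaled gaps with the same level.

Call the event ending $g$ a *trigger* if all earlier gaps lie in the first range. The set of triggers is determined by $\mathcal G$. A trigger occurs at log-time

$$\ln t=\beta B(\sigma)+\ln\xi+o(1),\tag{9}$$

and two triggers of one room are more than $\beta\eta/3$ apart in log-time. The buffer of a trigger's span lies in the third range, so $\beta t<t_*$. By (8), the list of events of the room during $[t,\beta t]$ is also determined by $\mathcal G$.

Let $p$ be the density that $\beta B+\ln\xi$ would have if the free diameters were exactly uniform. Along a free diameter entering $B$, this function has slope at least $\beta\eta$ in modulus and second derivative at most $C_\delta\beta$. Changing variables and averaging over the other free diameters gives

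$$\sup p+\int|dp|\le C_\delta/\beta.\tag{10}$$

The true conditional density is within a factor $1+\delta$ of $p$.

**Lemma 6.** *During $[1,t_*]$, the quakes coincide with the triggers, and their avalanches with the lists above, apart from a mean number of at most $C\sqrt\delta+o(1)$ exceptions per label.*

*Proof.* For large $\beta$, all breaks among the events of a tame room lie within distance $\ln\beta$ of one another. A trigger is then a quake with the stated avalanche unless another room has a break within $\ln\beta$ of it, both in distance and in log-time. Given $\mathcal G$, those breaks are independent of the trigger's time. By (9), (10) and Lemma 1, the mean number of such exceptions per label is at most $C_\delta(\ln\beta)^4/\beta$.

Conversely, all earlier events in the room of a quake precede $t/\beta$. If the quake ends a scaled gap whose level depends on a free diameter, (8) shows that it is a trigger. Four cases remain.

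1. *Its room is not regular.* A label with a cluster of diameter at most $R$ belongs to the room of one of 27 nearby boxes. By Lemmas 2 and 5, a label is thus in an irregular room with probability at most $C\delta$. Equation (2) bounds the contribution by $C\sqrt\delta$.

2. *It ends a buffer.* There are at most $n$ such quakes per room, hence $CR/\ell$ per label by (6).

3. *Its level is zero.* Two quakes ending scaled gaps of one room cannot share a level, since their gaps would be within a factor $M^2$. The contribution is at most $\ell^{-3}$.

4. *Its level depends on a pinned diameter.* The quake then lies within $R+r$ of a pinned sphere. The variables of a locked level lie in a set of diameter at most $R+2r$. Hence at most $CR\ell^2+CnR^3$ labels of the room are affected. By (6), their mean fraction is at most $CR^4/\ell\le C\delta$, and (2) again gives $C\sqrt\delta$. ∎

### Proof of the theorem

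Assign triggers to channels by their labels and lists. Let $m_i(u)$ be the sum of the densities $p(u)$ over the triggers of channel $i$. This function is determined by $\mathcal G$. A channel has at most $Jv\beta$ triggers, so (10) and Lemma 1 give

$$\sup m_i+\int|dm_i|\le C_\delta,\qquad\mathbb E\int m_i\,du\le C\beta.\tag{11}$$

In particular, the oscillation of $m_i$ over $[u-\sqrt\beta-1,\,u+u_0+1]$ is at most $C_\delta/\sqrt\beta$ on average over $u\in[0,\beta\Gamma]$. All errors below are understood in expectation and averaged over $u$. Values of $u$ whose window leaves $[0,\beta\Gamma]$ contribute $o(1)$ to (5).

We use Le Cam's inequality [16]. Suppose that independent trials each place at most one point in a finite collection of cells, with total probabilities $p_a$. Then the cell counts are within total variation distance $\sum_ap_a^2$ of independent Poisson variables with the same means.

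Given $\mathcal G$, the rooms meeting the domains are $O(\beta)$ independent trials. Each puts at most one trigger into $[u,u+u_0]$, with probability at most $C_\delta/\beta$. The trigger counts are therefore within $C_\delta/\beta$ of independent Poisson variables. By (9)–(11) and regularity, their means equal $m_i(u)|I_j|$ up to an error $C\delta+o(1)$.

Each room also puts at most one trigger into $[u-\sqrt\beta,u)$. The rate measured from triggers thus has conditional variance at most $C_\delta/\sqrt\beta$. Its conditional mean equals $m_i(u)$ up to $C\delta+o(1)$.

Finally, by Lemma 6 the domains contain on average $(C\sqrt\delta+o(1))\beta$ exceptions over a log-time range of length $\beta\Gamma$. Replacing triggers by quakes changes the counts and the measured rates by $C\sqrt\delta+o(1)$.

Both $f$ and the Poisson probabilities are bounded and Lipschitz in the rates. The upper limit in (5) is therefore at most $C\sqrt\delta$, and $\delta$ was arbitrary. ∎

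### A case with positive rate

The theorem allows the rate to vanish, as it must when there are no metastable states. The following example shows that it can be positive throughout the aging regime.

Let $e$ be the first lattice unit vector. Take dynamics M with $S=\{0,ae\}$, with $a$ small and all displacements initially zero. Writing $s_z=ae\,\nu_z$, the energy is a constant plus $\sum_zh_z\nu_z$ plus pair terms of order $a^2$. The pair term of spheres $0$ and $e$ is $-K\nu_0\nu_e$, where

$$K=\left(\tfrac{\sigma_0+\sigma_e}2\right)^{36}\left[(1+a)^{-36}+(1-a)^{-36}-2\right]>1200a^2$$

for diameters near 1. As $a\to0$, the function $h_z/a$ converges with its derivatives to

$$F_z=36\sum_{0<|y|\le r_0}y_1\|y\|^{-38}\left(\tfrac{\sigma_z+\sigma_{z+y}}2\right)^{36}.$$

At $\sigma\equiv1$ the $F_z$ vanish, and any finitely many have independent differentials. This is because $dF_z$ involves $\sigma_{z+(r_0,r_0,r_0)}$, while no lexicographically earlier $F$ does.

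Take $\Delta<500a^2$ and any open interval $I\subset(0,\Gamma)$. By the implicit function theorem, there is an open set of nearby diameters on which $h_0\in I$, $500a^2<h_e<700a^2$, and $h_y>\gamma a$ for all other partners $y$ of the two spheres. Here $\gamma>0$ is independent of $a$. Shrink this set to a closed box on which the nonzero polynomial $\partial h_0/\partial\sigma_0$ does not vanish.

On this box, with probability $1-o(1)$, the partners do not move before $t_*$ and sphere $e$ does not move first. Sphere $0$ steps at rate $e^{-\beta h_0}$. Each time, sphere $e$ follows with probability $1/2$, which is a break. A break thus occurs at $\ln t=\beta h_0+O(1)$.

While the partners stay put, the other spheres evolve independently of $\sigma_0$ and of the pair's motion. The first estimate in Lemma 6 then shows that this break is a quake with probability $1-o(1)$.

Hence the mean number of quakes per sphere with $\ln t\in\beta I$ is bounded away from zero. So is the average rate of a domain of $\lfloor\beta\rfloor$ spheres. That rate is within $C\sqrt\delta+o(1)$ in mean of the bounded variable $m_i$, so it does not tend to zero in probability.

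## VI. Summary and discussion

The log-Poisson statistics observed in Ref. [1], and the independence of domains postulated there, follow in the dense limit from the energy (1) and the polydispersity. Domains need not be tuned: any disjoint sets of order $\beta$ spheres will do. System-spanning avalanches are not excluded, and no mixing property of the aged state is used.

Taking avalanche types as channels shows that the number of each type between $t_{\rm w}$ and $t$ is Poisson, with mean proportional to $\ln(t/t_{\rm w})$. The displacements due to any finite family of types thus have a fixed distribution across the observation window, and a weight proportional to $\ln(t/t_{\rm w})$. This is the form assumed in Ref. [1] to collapse the tails of the Van Hove function. We do not control the displacements due to rattling, or to avalanches whose size diverges with $\beta$.

Sibani and Svaneborg close by asking what the records are and how domains should be understood. In the present model, the records are local activation barriers. A trigger's waiting time exceeds all earlier ones in its room, and by (9) its barrier is $\beta^{-1}\ln t+O(\beta^{-1})$. The domain is a statistical unit: by Lemma 1, at least of order $\beta$ spheres are needed to see one quake per unit of log-time. The avalanches of all but an arbitrarily small density of quakes fit in rooms of fixed size, so the law does not require growing rearrangements.

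The result has limits. It is asymptotic, gives no error estimate at the simulated densities, and holds on average over logarithmic age. The rate may depend on the sample, and it may drift over log-times of order $\beta$. For dynamics A a positive rate must eventually decay, since the total number of breaks per sphere is bounded. For Metropolis dynamics, $\Delta_0$ is small and depends on $S$. Exact hard spheres and Newtonian motion in the continuum are not covered. There, elastic interactions act across every box surface, and whether the law remains exact is open.
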